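\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}
\title{Sharp transition threshold and sustained transport\\ for the 3D Couette flow with rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Navier--Stokes equations with rotation near the Couette flow, in the shearing box and at high Reynolds number $\mathbf{Re}$. A body force smaller than any prescribed power of $\mathbf{Re}^{-1}$ is allowed. When the rotation speed equals the shear rate, we prove that the transition threshold in $H^\sigma$ is exactly $4/3$ for every $\sigma\ge2$. Perturbations of size $\mathbf{Re}^{-4/3-\kappa}$ stay small and decay to the level of the force. Some perturbations of size $\mathbf{Re}^{-4/3+\kappa}$ grow to size $\mathbf{Re}^{1-\kappa}$, and do so infinitely often. For every anticyclonic Rayleigh-stable rotation speed, including the Keplerian one, we also construct flows that start within $\mathbf{Re}^{-1/2+\kappa}$ of the Couette flow in $L^\infty$ and become time-periodic, with a momentum flux at least $\mathbf{Re}^{1-\kappa}$ times the laminar one.
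\end{abstract}

\tableofcontents

\section{Introduction}

\textit{1.1. Presentation of the problem.}
A linearly stable shear flow may leave the laminar state under a small finite disturbance. The effect of rotation on this transition is of particular interest for accretion disks, where one asks whether shear alone can sustain a flux of angular momentum far above the viscous one. The local model is the Navier--Stokes--Coriolis system
\begin{equation*}
(NSC)\qquad \p_tV+V\cdot\nabla V+\beta e_3\times V+\nabla P=\nu\Delta V+f,\qquad \nabla\cdot V=0,
\end{equation*}
with $\nu=\mathbf{Re}^{-1}$. The Couette flow $(y,0,0)$ is Rayleigh-stable if $\beta(\beta-1)>0$. The value $\beta=1$ is the Rayleigh line, and $\beta=4/3$ is Keplerian rotation. The perturbation $u=V-(y,0,0)$ solves
\begin{equation}\label{eq}
\p_tu+y\p_xu+u\cdot\nabla u+\cC u+\nabla p=\nu\Delta u+f,\qquad \nabla\cdot u=0,\qquad u(0)=u_{\rm in},
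\end{equation}
where $\cC u=((1-\beta)u^2,\beta u^1,0)$.

Trefethen et al.\ \cite{TTRD} asked for the exponent $\gamma$ such that $\nu^\gamma$ is the size of the smallest disturbance causing transition. On $\mathbb T\times\mathbb R\times\mathbb T$ without rotation, Bedrossian, Germain and Masmoudi \cite{BGM} proved $\gamma\le3/2$ in Sobolev spaces, and Wei and Zhang \cite{WZ} proved $\gamma\le1$. In the Rayleigh-stable range, Huang, Sun and Xu \cite{HSX1} obtained $\gamma\le1$. This was lowered by means of dispersion in \cite{CDW,LSWWZ}. For the unstable range see \cite{FHW}. On the Rayleigh line, Huang, Sun and Xu \cite{HSX2} proved $\gamma\le2$ and left the optimal exponent open. Their question is the starting point of this paper.

These thresholds are upper bounds, and they do not exhibit a transition. Without rotation, non-laminar steady states were recently found with computer assistance by Bian, Grenier, Iooss and Yang \cite{BGIY}. In the Keplerian regime, simulations and experiments show relaminarization \cite{BHS,LL,EJ}. Rincon, Ogilvie and Cossu \cite{ROC} found that the self-sustaining process of non-rotating flows does not carry over directly to $\beta\ge1$. They raised the question of what happens in unbounded or periodic domains.

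We work in the shearing box, the periodic setting of \cite{BHS,LL}. Thus $u,p,f$ are invariant under the translations
\begin{equation}\label{box}
x\mapsto x+2\pi,\qquad z\mapsto z+2\pi,\qquad (x,y)\mapsto(x+2\pi t,\,y+2\pi).
\end{equation}
Norms are taken over $[0,2\pi]^3$, and $u_{\rm in}$ and $f$ always have zero mean. As in the work of Grenier and Nguyen on boundary layers \cite{GN}, we admit forces that are smaller than any prescribed power of $\nu$. The problem is then the following.
\begin{itemize}
\item Call $\gamma$ \emph{stable in $H^\sigma$} if there is $N$ such that, for all small $\nu$, the bounds $\|u_{\rm in}\|_{H^\sigma}\le\nu^\gamma$ and $\|f\|_{L^\infty H^N}\le\nu^N$ imply that the strong solution is global and $\sup_t\|u\|_{L^2}\le1$. The \emph{transition threshold} is the infimum of the stable exponents. What is its value?
\end{itemize}

\textit{1.2. Linear effects of (NSC).} Three effects determine the answer.

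\textit{1.2.1. Lift-up effect.} For $0\le\vartheta<1$ put
\[
n=(0,\sqrt{1-\vartheta^2},\vartheta),\qquad d=(0,-\vartheta,\sqrt{1-\vartheta^2}).
\]
A \emph{plane flow} is a field $\theta e_1+Vd$ that depends only on time and on the coordinate along $n$. Its self-advection vanishes. For $\beta=1$ and zero mean, it solves \eqref{eq} with $f=0$ when
\begin{equation}\label{lift}
\p_t\theta=\nu\Delta\theta,\qquad \p_tV=\nu\Delta V+\vartheta\theta .
\end{equation}
Hence $V$ can exceed the initial size of $\theta$ by a factor of order $\nu^{-1}$.

\textit{1.2.2. Enhanced dissipation.} Modes that depend on $x$ decay at rate at least $\nu^{1/3}$. The shear produced by \eqref{lift} reaches this rate when the data have size $\nu^{4/3}$.

\textit{1.2.3. Inertial instability of a skewed shear.} The flow $(ay,0,by)$ amplifies rolls aligned with it if $a^2+b^2>\beta a>0$. For $\beta=a=1$, any $b\ne0$ suffices. For $\beta>1$, the stable shear $(a,b)=(1,0)$ is an average of unstable ones.

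\textit{1.3. Re-formulation of the governing equations.}
To study a shear of strength $s\le1$ on a length $\ell\le1$, set
\begin{equation}\label{scale}
(t,x,y,z)=(\tilde t/s,\ \ell\tilde x/s,\ \ell\tilde y,\ \ell\tilde z),\qquad u=s\ell\,(s\tilde u^1,\tilde u^2,\tilde u^3),\qquad p=s^2\ell^2\tilde p .
\end{equation}
Suppose that $s=1$ or $\beta=1$. After rescaling $f$ and dropping tildes, \eqref{eq} becomes
\begin{equation}\label{seq}
\p_tu+y\p_xu+(Gu)\cdot\nabla u+\cC u+\nabla p=h^2\,\nabla\cdot G\nabla u+f,\qquad \nabla\cdot Gu=0,
\end{equation}
where $G=\operatorname{diag}(s^2,1,1)$ and $h^2=\nu/(s\ell^2)$.

\textit{1.4. Summary of main results.} Throughout, $\kappa\in(0,1/10)$ is arbitrary.

\begin{thm}[\textbf{Stability below the threshold}]\label{T1}
Let $\beta=1$. There are $c,C,\nu_0>0$, depending only on $\kappa$, with the following property. If $\nu<\nu_0$, $\|u_{\rm in}\|_{H^2}\le\nu^{4/3+\kappa}$ and $\|f\|_{L^\infty H^1}\le\nu^5$, then the strong solution of \eqref{eq} is global and
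\[
\|u(t)\|_{H^1}\le C\nu^{-1}e^{-c\nu t}\|u_{\rm in}\|_{H^2}+C\nu^{-4}\|f\|_{L^\infty H^1}.
\]
\end{thm}

\begin{thm}[\textbf{Transition above the threshold}]\label{T2}
Let $\beta=1$, $\sigma\ge2$ and $N\in\mathbb N$. For every sufficiently small $\nu$, there is a global strong solution of \eqref{eq}, smooth in space, such that
\[
\|u_{\rm in}\|_{H^\sigma}\le\nu^{4/3-\kappa},\qquad \|f\|_{L^\infty H^N}\le\nu^N,\qquad \limsup_{t\to\infty}\|u(t)\|_{L^2}\ge\nu^{-1+\kappa}.
\]
Consequently the transition threshold in $H^\sigma$ equals $4/3$.
\end{thm}

The next result covers Keplerian rotation.

\begin{thm}[\textbf{Sustained transport}]\label{T3}
Let $\beta\ge1$ and $N\in\mathbb N$. For every sufficiently small $\nu$, there is a global strong solution of \eqref{eq}, smooth in space, with
\[
\|u_{\rm in}\|_{L^\infty}\le\nu^{1/2-\kappa},\qquad \|f\|_{L^\infty H^N}\le\nu^N,
\]
which is time-periodic after a finite time. From then on $c\le\|u(t)\|_{L^2}\le C$, where $c,C>0$ depend only on $\beta$. The average over the box and over one period satisfies
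\[
-\overline{u^1u^2}\ \ge\ \nu^{\kappa}.
\]
\end{thm}

\begin{rem}
The laminar momentum flux is $\nu$, so Theorem \ref{T3} multiplies it by at least $\mathbf{Re}^{1-\kappa}$. The energy comes from the shear, since the power supplied by the force is $O(\nu^N)$. In particular, no upper bound $O(\nu^{a})$ with $a>0$ for Keplerian transport can tolerate forces of size $\nu^N$, whatever the value of $N$.
\end{rem}

\begin{rem}
The growth in Theorem \ref{T2} is nonlinear. The lift-up effect takes the data only to size $\nu^{1/3-\kappa}$. By Theorem \ref{T1}, the force alone produces $O(\nu^{N-4})$ for $N\ge5$.
\end{rem}

\begin{rem}
The force in Theorems \ref{T2} and \ref{T3} is part of the construction, and we do not prove these results with $f=0$. We make no claim that the solutions are stable. Periodicity in $y$ is also used, so the optimal $H^\sigma$ exponent on the domain $\mathbb T\times\mathbb R\times\mathbb T$ of \cite{HSX2} is not determined here. The data in Theorem \ref{T3} have small velocity but vorticity of order one.
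\end{rem}

\textit{1.5. Brief comment on key ideas.}
The constructions use \emph{pulses}: short waves, almost aligned with the local shear, which tilt slowly. A pulse starts at a negligible amplitude and grows by inertial instability. Once it has tilted far enough, viscosity returns it to a negligible amplitude. Its lasting effect is the change of the mean flow caused by its Reynolds stress.

On the Rayleigh line, pulses fit in the box once the shear $s$ exceeds $\nu^{1/3}$. One pulse leaves a streamwise velocity of size almost $s^2$. The lift-up effect turns this into a shear of size almost $s^2/\nu$, and the process can be repeated. For Theorem \ref{T3}, we choose a mean profile whose shear is unstable at every point and averages to $e_1$. Pulses of two opposite tilts then carry a constant flux of streamwise momentum through it. For Theorem \ref{T1}, we let the $x$-independent flow be fully nonlinear and use only bounds that survive an arbitrary incompressible drift.

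Several ingredients come from earlier work. The short-wave equations go back to \cite{CC,LH}. Prescribing a stress through wave amplitudes is the basic step of convex integration \cite{DS}, and waves with disjoint time supports are used in \cite{CL}. Tiny seeds that are amplified by shear and removed by viscosity are, to our knowledge, a device of the forced blow-up construction \cite{OA}. The multiplier in Section \ref{S7} is of the type used in \cite{BGM}. No theorem from these papers is needed.

Section \ref{S2} fixes notation. Sections \ref{S3} and \ref{S4} construct the pulses. Theorems \ref{T2}, \ref{T3} and \ref{T1} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}, respectively.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\nu$, and $A\asymp B$ if also $B\lesssim A$. In Sections \ref{S2}--\ref{S4} we use the scaled variables of \eqref{seq}. The coordinates along $n$ and $d$ are $r$ and $\zeta$, so that $y=\sqrt{1-\vartheta^2}\,r-\vartheta\zeta$. A vector is \emph{tangential} if it is orthogonal to $n$. The subscript $T$ denotes the tangential part.

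For a $2\pi$-periodic function of $\varphi$, the mean is written $\langle\cdot\rangle$. On functions of zero mean, $\p_\varphi^{-1}$ is the primitive of zero mean.

\subsection{The two regimes}
Let $\eps$ be comparable to a fixed positive power of $\nu$, and let $\Lambda=\lceil\log^2\nu\rceil$. Thus $\Lambda^C\eps\to0$ for every $C$, and $e^{-c\Lambda}$ is smaller than every power of $\nu$. We assume
\begin{equation}\label{small}
h\le\eps^2,\qquad h\ell/s\le\eps,
\end{equation}
and one of the following.
\begin{itemize}
\item[(A)] $\beta\ge1$, $s=1$ and $\vartheta=0$. Plane flows have period $2\pi/\ell$ in $r$.
\item[(B)] $\beta=1$, $s\le\eps$ and $\vartheta=\ell=\eps=(1+q^2)^{-1/2}$ with $q\in\mathbb N$. In the original variables $r=qy+z$, and the period is $2\pi$.
\end{itemize}

\subsection{Functional spaces}
A family of smooth functions of $(t,r,\varphi)$ belongs to $\cO^a$ if
\[
|\p^jF|\le C_j\Lambda^{C_j}\eps^a\qquad\text{for every multi-index }j.
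\]
Given a weight $0<P(t)\le1$, it belongs to $\cO^a_P$ if the same holds with an extra factor $P(t)$ on the right. Orders add under multiplication. Differentiation and $\p_\varphi^{-1}$ preserve both classes. Integration over times of order $\Lambda$ preserves $\cO^a$.

A map \emph{gains one order} if, whenever two bounded inputs differ by a term of order $a$, the outputs differ by a term of order $a+1$. All iterations below have finitely many steps, so loss of derivatives is harmless.

A \emph{profile} is a periodic tangential field $U(r)$ of zero mean such that $U'$ and each of its derivatives are bounded uniformly in $\nu$. In regime (B) we also require $U^1\in\cO^3$.

\section{The linear amplification of a pulse}\label{S3}

\subsection{Choice of the phase}
Fix a profile $U$. A pulse is specified by a starting time, a centre $r_0$, a sign $\varsigma=\pm1$ and wavenumbers $k,l_0$. With $t$ measured from the starting time, it occupies the set
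\begin{equation}\label{strip}
0\le t\le2\Lambda,\qquad |r-r_0|\le\Lambda^{-3}.
\end{equation}
Put $l=l_0+\vartheta kt$ and
\[
\xi_T=ke_1+ld,\qquad K^2=s^2k^2+l^2,\qquad m=le_1-kd,\qquad \tilde m=K^{-2}(le_1-s^2kd).
\]
Then $m\cdot\xi_T=G\xi_T\cdot\tilde m=0$ and $m\cdot\tilde m=1$. Write $\xi_{T,0},K_0,m_0,\tilde m_0$ for the values at $t=0$, and define
\[
S(r)=k+G\xi_{T,0}\cdot U'(r),\qquad W(r)=(1-\beta)l_0+m_0\cdot U'(r).
\]
We require that
\begin{equation}\label{pulse}
\begin{gathered}
|k|\lesssim1,\qquad l_0\asymp1,\qquad W(r_0)\asymp1,\\
S(r_0)=-\varsigma K_0\Lambda^{-1}+O(\Lambda^{-3}),\qquad \beta l_0W(r_0)=8K_0^6+O(\Lambda^{-1}).
\end{gathered}
\end{equation}

Let the mean flow be $\bar u=U+\eps^2\mu(t,r)$, where $\mu\in\cO^0$ is tangential, periodic and of zero mean. The phase
\[
\Phi=k(x-ty)+l_0\zeta-\int_0^tG\xi_T\cdot\bar u\,dt'
\]
satisfies $(\p_t+y\p_x+G\bar u\cdot\nabla)\Phi=0$. Its gradient is $\xi=\xi_T+\eta n$, with
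\[
\eta=-\int_0^t\big(\sqrt{1-\vartheta^2}\,k+G\xi_T\cdot\p_r\bar u\big)\,dt'=\eta_0+\cO^1,\qquad \eta_0=-tS(r).
\]

We next make the phase compatible with \eqref{box}. The translations preserving $r$ have two generators. One is $x\mapsto x+2\pi$. In the original variables, the other is $z\mapsto z+2\pi$ in regime (A), and $(x,y,z)\mapsto(x+2\pi t,y+2\pi,z-2\pi q)$ in regime (B). Each changes $\Phi$ by a constant. Both constants lie in $2\pi h\mathbb Z$ if $k\in(h\ell/s)\mathbb Z$ and $l_0$ lies in a certain arithmetic progression of step at most $h\ell$. By \eqref{small}, we can arrange this by moving $k$ and $l_0$ by $O(\eps)$, which preserves \eqref{pulse}. We always do so.

The remaining generator shifts $r$ by one period. Since \eqref{seq} is invariant under it, we use it to extend the wave to all $r$.

\subsection{The amplitude equations}
Let $Y=(v,b)(t,r,\varphi)$ have zero mean in $\varphi$. Set
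\begin{equation}\label{ansatz}
u=\bar u+\eps\,w(t,r,\Phi/h),\qquad
w=v\,n-K^{-2}\big(\eta v+h\p_\varphi^{-1}\p_rv\big)\xi_T+b\,\tilde m .
\end{equation}
The Reynolds stress is $\Sigma(\mu,Y)=-\langle v\,w_T\rangle$. Its leading part is
\begin{equation}\label{Sig0}
\Sigma_0(Y)=K_0^{-2}\eta_0\langle v^2\rangle\,\xi_{T,0}-\langle vb\rangle\,\tilde m_0 .
\end{equation}
With $D_0=K_0^2+\eta_0^2$, define
\[
\cL=\p_t-A-D_0\p_\varphi^2,\qquad A=\begin{pmatrix}2\eta_0S/D_0&-\beta l_0/D_0\\-W&0\end{pmatrix},\qquad
\mathcal B\bar u=h^2\p_r^2\bar u+\vartheta\bar u^1d .
\]

\begin{lem}\label{L1}
The field \eqref{ansatz} satisfies $\nabla\cdot Gu=0$. With a suitable pressure, it solves \eqref{seq} with the force
\begin{equation}\label{res}
f=\eps^2\big[\p_t\mu-\p_r\Sigma(\mu,Y)-\mathcal B(\eps^{-2}U+\mu)\big]+\eps\,\mathcal Q\big[\cL Y-\cR(\mu,Y)\big],
\end{equation}
where $\mathcal Q(t,r)\in\cO^0$ is a matrix and $\langle\cR\rangle=0$. The map $\cR$ is local in $r$ and vanishes where $Y$ vanishes identically. For any weight $P\le1$, and for $\mu\in\cO^0$ and $Y\in\cO^0_P$, we have $\cR\in\cO^1_P$ and $\Sigma-\Sigma_0\in\cO^1$. Both maps gain one order.
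\end{lem}

\begin{proof}
On functions of $(t,r,\Phi/h)$, the gradient is $h^{-1}\xi\p_\varphi+n\p_r$. By \eqref{ansatz}, $\xi\cdot Gw=-h\p_\varphi^{-1}\p_rv$. This gives the divergence condition. It also removes the factor $h^{-1}$ from the self-advection:
\[
(Gw)\cdot\nabla w=\mathcal N:=v\,\p_rw-(\p_\varphi^{-1}\p_rv)\,\p_\varphi w,\qquad \langle\mathcal N\rangle=\p_r\langle vw\rangle .
\]
In both regimes $(\cC\bar u)_T=-\vartheta\bar u^1d$. So the tangential part of the $\varphi$-mean of \eqref{seq} gives the first term of \eqref{res}. The normal part has zero average in $r$ and is absorbed by a periodic pressure.

With an additional pressure $\eps h\pi$, the oscillating part is $\eps[E+(\xi\p_\varphi+hn\p_r)\pi]$, where
\[
E=\p_tw+v\,\p_r\bar u+\cC w+\eps(\mathcal N-\langle\mathcal N\rangle)-\big(K^2\p_\varphi^2+(\eta\p_\varphi+h\p_r)^2\big)w .
\]
Choose $\pi=-K^{-2}\p_\varphi^{-1}(G\xi_T\cdot E)$. Then the oscillating part is orthogonal to $G\xi_T$. Its scalar products with $n$ and $m$ show that it equals $\eps(K^{-2}(K^2+\eta^2)E_1n+E_2\tilde m)$, where
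\[
E_1=\frac{(K^2n-\eta G\xi_T)\cdot E-h\p_r\p_\varphi^{-1}(G\xi_T\cdot E)}{K^2+\eta^2},\qquad E_2=m\cdot E .
\]

Set $\eps=h=\vartheta=0$ in these two expressions. We use $\p_t\eta_0=-S$, $G\xi_T\cdot w=-\eta_0v$, $K_0^2w^1=l_0b-k\eta_0v$ and $s^2(1-\beta)=1-\beta$. This yields
\[
D_0E_1=D_0\p_tv-2\eta_0Sv+\beta l_0b-D_0^2\p_\varphi^2v,\qquad E_2=\p_tb+Wv-D_0\p_\varphi^2b,
\]
that is, $(E_1,E_2)=\cL Y$.

In general put $\cR=\cL Y-(E_1,E_2)$. It is a finite sum of terms that are linear or quadratic in $Y$, its derivatives and its $\varphi$-primitives. The coefficients belong to $\cO^1$ and depend on $\mu$ only through $\eps^2\mu$. The denominators are bounded below by \eqref{pulse}. The same description applies to $\Sigma-\Sigma_0$, and the remaining claims follow.
\end{proof}

\subsection{Growth, decay and the resulting stress}
Put $\tau=t/\Lambda$ and
\[
\gamma(\tau)=\frac{2^{3/2}K_0^2}{\sqrt{1+\tau^2}},\qquad
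P(t)=\exp\Big(\Lambda\int_1^{\tau}\big[\gamma(\tau')-K_0^2(1+\tau'^2)\big]d\tau'\Big).
\]
The integrand decreases on $[0,2]$ and has a simple zero at $1$. Therefore
\begin{equation}\label{gauss}
e^{-C\Lambda(\tau-1)^2}\le P(t)\le e^{-c\Lambda(\tau-1)^2}.
\end{equation}
Fix a smooth cutoff $\chi(\tau)$, compactly supported in $(0,2)$ and equal to $1$ on $[1/2,3/2]$.

\begin{lem}\label{L2}
On the set \eqref{strip} the following hold.

$(1)$ If $F\in\cO^a_P$ and $\langle F\rangle=0$, then the solution $\cL^{-1}F$ of $\cL Y=F$, $Y(0)=0$, belongs to $\cO^a_P$.

$(2)$ There is $Y^0\in\cO^0_P$ with $\langle Y^0\rangle=0$ and $\cL Y^0=0$ such that $H(r):=\int_0^{2\Lambda}\Sigma_0(\chi Y^0)\,dt$ belongs to $\cO^0$ and satisfies, pointwise,
\begin{equation}\label{H}
H=\varsigma\,\frac{\xi_{T,0}}{K_0}+\frac{W(r_0)}{2K_0^2}\,\tilde m_0+O(\Lambda^{-1/2}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{strip} and \eqref{pulse}, $\eta_0=\varsigma K_0\tau+O(\Lambda^{-2})$, and hence $D_0=K_0^2(1+\tau^2)+O(\Lambda^{-2})$. Use coordinates $y_\pm$ in the basis $(1,\mp W(r_0)/\gamma(\tau))$. This basis is uniformly nondegenerate, and its time derivative is $O(\Lambda^{-1})$. The system $Y'=AY$ becomes
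\begin{equation}\label{diag}
y_\pm'=\pm\gamma\,y_\pm+O(\Lambda^{-1})(|y_+|+|y_-|).
\end{equation}
On the harmonic $e^{ij\varphi}$, $j\neq0$, viscosity adds the scalar damping $j^2D_0\ge D_0$. The time interval has length $2\Lambda$. So the propagator from $t'$ to $t\ge t'$ is bounded by $CP(t)/P(t')$, uniformly in $j$ and $r$.

Duhamel's formula and Fourier series now give (1) for $\varphi$-derivatives. For $r$-derivatives, differentiate the equation and argue by induction, using that its coefficients are in $\cO^0$. Time derivatives are read off from the equation.

For (2), solve $Y'=(A-D_0)Y$ with $y_+(0)=P(0)$ and $y_-(0)=0$. Since $\gamma\gtrsim1$, \eqref{diag} shows that the cone $|y_-|\le C\Lambda^{-1}y_+$ is invariant for large $C$. It follows that
\[
v\asymp P,\qquad b=-\big(W(r_0)/\gamma+O(\Lambda^{-1})\big)v .
\]
Multiply this solution by $\cos\varphi$ and by a function of $r$, chosen so that $\int\chi^2\langle v^2\rangle dt=1$. By \eqref{gauss}, that function is comparable to $\Lambda^{-1/4}$, and it lies in $\cO^0$. The average of $|\tau-1|$ against $\chi^2\langle v^2\rangle dt$ is $O(\Lambda^{-1/2})$. Since $\gamma(1)=2K_0^2$, formula \eqref{Sig0} gives \eqref{H}.
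\end{proof}

\section{Construction of the nonlinear pulses}\label{S4}

Let $T=8\Lambda$. Consider a profile $U$ and a family of pulses, indexed by $p$, with starting times in $\{0,2\Lambda,4\Lambda,6\Lambda\}$. Give each pulse an amplitude $\alpha_p(r)\in\cO^0$ supported in its strip. We assume that pulses with the same starting time have disjointly supported amplitudes. All bounds are uniform in $p$.

\begin{pro}\label{P1}
Let $N\in\mathbb N$ and let $\nu$ be small. There is a smooth solution of \eqref{seq} on $[0,T]$ whose force has zero mean and, in the original variables, satisfies $\|f\|_{L^\infty H^N}\le\nu^N/2$. It has the following properties.

$(1)$ $u(0)=U$ and $|u-U|\lesssim\Lambda^C\eps$. Each spatial derivative of $u$ is bounded by a power of $\nu^{-1}$.

$(2)$ The total stress satisfies $\int_0^T\Sigma\,dt=\sum_p\alpha_p^2H_p+\cO^1$.

$(3)$ $u(T)$ is a plane flow $U^+$ of zero mean, with $U^+-U\in\cO^2$. In regime {\rm(A)},
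\begin{equation}\label{kick}
U^+=U+\eps^2\p_r\Big(\sum_p\alpha_p^2H_p+\mathcal E(\alpha)\Big),
\end{equation}
where $\mathcal E(\alpha)\in\cO^1$ is periodic and the map $\mathcal E$ gains one order. In regime {\rm(B)}, the $e_1$-component of \eqref{kick} holds.

The smallness required of $\nu$ depends only on $N$, on the exponent relating $\eps$ to $\nu$, and on the constants in the hypotheses.
\end{pro}

\begin{proof}
Distinct pulses do not overlap. Hence Lemma \ref{L1} applies to their sum, with one common mean flow and with the stresses added. Start from $\mu_0=0$ and $Y_{p,0}=\alpha_pY_p^0$, and define
\begin{align}
Y_{p,i+1}&=\alpha_pY_p^0+\cL_p^{-1}\cR_p(\mu_i,Y_{p,i}),\label{it1}\\
\mu_{i+1}&=\int_0^t\Big[\p_r\sum_p\Sigma_p(\mu_i,\chi_pY_{p,i+1})+\mathcal B(\eps^{-2}U+\mu_i)\Big]dt'.\label{it2}
\end{align}
Here $\chi_p$ is the time cutoff of the pulse $p$. The operator $\cL_p$ contains no $r$-derivative. So $\cL_p(\alpha_pY_p^0)=0$, and $Y_{p,i}$ stays supported in $\operatorname{supp}\alpha_p$. Every $\mu_i$ has zero mean.

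By \eqref{small} and the definition of a profile, $\mathcal B(\eps^{-2}U)\in\cO^2$, and $\mathcal B$ gains one order. Lemmas \ref{L1} and \ref{L2} therefore give, by induction,
\[
Y_{p,i+1}-Y_{p,i}\in\cO^{i+1}_{P},\qquad \mu_{i+1}-\mu_i\in\cO^i .
\]

Stop at a large index $J$, and define $u$ by \eqref{ansatz} with $\mu=\mu_J$ and amplitudes $\chi_pY_{p,J}$. The first bracket in \eqref{res} is in $\cO^J$. Before the cutoff is applied, the second bracket equals $\cL_p(Y_{p,J}-Y_{p,J+1})\in\cO^J_P$. The cutoff changes it only where $|\tau-1|\ge1/2$. There $P\le e^{-c\Lambda}$, so the change lies in every $\cO^a$. Thus $f\in\cO^J$ as a function of $(t,r,\varphi)$.

In the original variables, each spatial derivative costs at most $\Lambda^C/(h\ell)\le\Lambda^C\nu^{-1/2}$. For $J$ large, this gives the bound on $f$. The first term of \eqref{res} has zero mean in $r$. The second has zero mean along the direction $d$, because $l\ne0$. So $f$ has zero mean.

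Statements (1) and (2) follow from $Y_{p,J}-\alpha_pY_p^0\in\cO^1_P$, since the waves vanish at $t=0$. They also vanish at $t=T$. Evaluating \eqref{it2} there gives (3), with
\[
\mathcal E=\int_0^T\Big[\sum_p\big(\Sigma_p(\mu_{J-1},\chi_pY_{p,J})-\Sigma_{p,0}(\chi_p\alpha_pY_p^0)\big)+h^2\p_r(\eps^{-2}U+\mu_{J-1})\Big]dt .
\]
Finally, change $\alpha$ by a term of order $a$. By induction in \eqref{it1}--\eqref{it2}, $\mu_i$ changes at order $a$, and $Y_{p,i}-\alpha_pY^0_p$ changes at order $a+1$. Hence $\mathcal E$ changes at order $a+1$.
\end{proof}

\section{Transition on the Rayleigh line}\label{S5}

In this section we prove Theorem \ref{T2}. We use regime (B) with
\[
q=\lceil\nu^{-\kappa'}\rceil,\qquad \kappa'=\min\Big\{\frac{\kappa}{\sigma+9},\frac1{30}\Big\},\qquad s\in\{s_1,\eps\},\qquad s_1=\nu^{1/3}/\eps .
\]
Then $\nu\lesssim\eps^{30}$ and $s_1\le\eps$. Moreover $h^2\le\nu^{2/3}/\eps$ and $h\ell/s=(\nu/s^3)^{1/2}\le\eps^{3/2}$, so \eqref{small} holds.

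Say that a plane flow of zero mean is \emph{ready at level $s$} if, in the variables \eqref{scale}, it has the form
\[
U=\sin(r-r_0)\,d+\widetilde U,\qquad \sum_je^{|j|}|\widetilde U_j|\le\eps^3 .
\]
Here the subscript $j$ denotes a Fourier coefficient in $r$. Such flows are profiles, with uniform constants.

\subsection{The initial lift-up}
In the original variables take
\[
u_{\rm in}=e\,s_1\nu\eps^{-2}\sin(qy+z)\,e_1 .
\]
Then $\|u_{\rm in}\|_{H^\sigma}\lesssim\nu^{4/3}\eps^{-\sigma-3}$, which is at most $\nu^{4/3-\kappa}$ for small $\nu$. Let the flow evolve by \eqref{lift}, with no force, until $t=\eps^2/\nu$. At that time $V=s_1\eps\sin r$ and $\theta=s_1\nu\eps^{-2}\sin r$. In scaled variables this is $U=\sin r\,(d+h^2\eps^{-1}e_1)$, which is ready at level $s_1$.

\subsection{One pulse}
Suppose the flow is ready at level $s$. Use a single pulse centred at $r_0$, with
\[
\varsigma=1,\qquad l_0=8^{-1/4},\qquad k=-l_0(1+\Lambda^{-1}).
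\]
Up to errors $O(\eps)$ we have $K_0=l_0$, $S(r_0)=k+l_0$ and $W(r_0)=-k$. Thus \eqref{pulse} holds. By \eqref{H},
\[
H^1=-1+\frac1{2l_0^2}+o(1)=\sqrt2-1+o(1)>0 .
\]
Let $\alpha(r)=\alpha_*(\Lambda^3(r-r_0))$, where $\alpha_*$ is a fixed nonzero bump supported in $(-1,1)$. The first Fourier coefficient of $\alpha^2H^1$ then has modulus $\asymp\Lambda^{-3}$.

Apply Proposition \ref{P1} and return to the original variables. The pulse leaves a plane flow $\theta e_1+Vd$ with
\begin{equation}\label{after}
|\theta_1|\asymp\Lambda^{-3}s^2\eps^3,\qquad |\theta_j|\lesssim\Lambda^C|\theta_1|,\qquad |V_j|\lesssim s\eps .
\end{equation}

\subsection{Growth and recurrence}
Now switch off the force. Let $\tau$ be the time elapsed since the pulse, multiplied by $\nu/\eps^2$. By \eqref{lift},
\[
\theta_j(\tau)=e^{-j^2\tau}\theta_j(0),\qquad V_j(\tau)=e^{-j^2\tau}\big(V_j(0)+\eps^3\nu^{-1}\tau\,\theta_j(0)\big).
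\]
Put $\mathcal A=\eps^3\nu^{-1}|\theta_1(0)|$. By \eqref{after}, $\mathcal A\asymp\Lambda^{-3}s^2\eps^6/\nu$. Since $s\ge s_1$, we have $\mathcal A\ge\eps^{-5}$. Therefore
\[
|V_1(\tau)|\asymp\mathcal A\,\tau e^{-\tau}\qquad(\tau\ge1).
\]
In particular $\|u\|_{L^2}\gtrsim\mathcal A$ at $\tau=1$.

Choose $\tau_1>1$ with $2|V_1(\tau_1)|=\eps^2$. Then $e^{-\tau_1}\lesssim\eps^7$, and for $j\neq0$,
\[
\eps^{-2}|V_j(\tau_1)|\lesssim\Lambda^Ce^{-(j^2-1)\tau_1},\qquad
\eps^{-3}|\theta_j(\tau_1)|\lesssim\Lambda^C\nu\eps^{-4}e^{-(j^2-1)\tau_1}.
\]
At level $\eps$, the scaling \eqref{scale} divides $V$ by $\eps^2$ and $\theta$ by $\eps^3$. We use the first bound for $|j|\ge2$ and the second for all $j\ne0$. They show that the flow is ready at level $\eps$.

We can thus repeat the pulse and the free evolution indefinitely, with the same constants. From the second round on, $s=\eps$. In each such round the $L^2$ norm reaches $c\Lambda^{-3}\eps^8/\nu\ge\nu^{-1+\kappa}$. The resulting field is continuous and piecewise smooth in time, and smooth in space. It is therefore the strong solution for its data and force. This proves Theorem \ref{T2}; the value of the threshold follows on combining it with Theorem \ref{T1}.\qed

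\section{Sustained transport for anticyclonic rotation}\label{S6}

In this section we prove Theorem \ref{T3}, using regime (A).

\subsection{A curve of unstable shears}
For $a\in\mathbb R$ put
\[
c_a=(1+a^2)^{-1/2},\quad e_a=c_a(1,0,a),\quad e_a^\perp=c_a(-a,0,1),\quad \rho_a=\beta c_a(1+c_a^2/2),
\]
and let $\Xi(a)=\rho_ae_a$. The component $\Xi^3$ is odd. The component $\Xi^1$ is even, and it decreases from $3\beta/2>1$ to $0$ as $|a|$ increases.

\begin{lem}\label{L3}
Let $U$ be a profile such that $e_1+U'(r)=\Xi(a(r))$, with $|a|\lesssim1$. Let $\Gamma(r)$ be periodic and tangential, with $\Gamma-e_1\in\cO^1$. Then there is a solution on $[0,T]$ with
\[
u(0)=U,\qquad u(T)=U+\eps^2\Gamma',\qquad |u-U|\lesssim\Lambda^C\eps,
\]
whose force satisfies $\|f\|_{L^\infty H^N}\le\nu^N$ in the original variables. In scaled variables, the average of $-u^1u^2$ over space and over $[0,T]$ is $\eps^2T^{-1}(1+o(1))$.
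\end{lem}

\begin{proof}
At a point $r_0$, write $a=a(r_0)$ and choose
\[
\xi_{T,0}=\tfrac12\sqrt\beta\,c_a\Big(e_a^\perp-\frac{\varsigma}{\rho_a\Lambda}\,e_a\Big).
\]
Then $K_0=\frac12\sqrt\beta\,c_a+O(\Lambda^{-2})$, and $S(r_0)=\xi_{T,0}\cdot\Xi(a)$ is as required in \eqref{pulse}. Up to errors $O(\Lambda^{-1})$,
\[
l_0=K_0c_a,\qquad W(r_0)=K_0(\rho_a-\beta c_a)=2K_0^3c_a,\qquad \tilde m_0=e_a/K_0 .
\]
So $\beta l_0W(r_0)=8K_0^6+O(\Lambda^{-1})$, and \eqref{pulse} holds for both signs. Formula \eqref{H} gives $H_\varsigma=c_ae_a+\varsigma e_a^\perp+o(1)$. The key point is the identity
\begin{equation}\label{cone}
e_1=\sum_{\varsigma=\pm1}\frac{1-\varsigma ac_a}{2}\,(c_ae_a+\varsigma e_a^\perp),
\end{equation}
whose coefficients are bounded below by a positive constant.

Choose a partition of unity $\sum_j\psi_j^2=1$ on one period in $r$. We take an even number of functions $\psi_j\in\cO^0$, supported in intervals of radius $\Lambda^{-3}$, such that only neighbouring supports meet. To each $j$ attach two pulses, one of each sign. Assign the four starting times according to the sign and the parity of $j$.

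Let $R(r)$ be tangential with $R-e_1\in\cO^1$. By \eqref{cone}, on $\operatorname{supp}\psi_j$ we can write $R=\sum_\varsigma R_{j,\varsigma}H_{j,\varsigma}$. The coefficients are linear in $R$, belong to $\cO^0$, and satisfy $R_{j,\varsigma}\asymp1$. Put $\alpha_{j,\varsigma}(R)=\psi_j\sqrt{R_{j,\varsigma}}$. Then $\sum\alpha_{j,\varsigma}^2H_{j,\varsigma}=R$, and the map $R\mapsto\mathcal E(\alpha(R))$ gains one order.

Start from $R=\Gamma$ and iterate $R\mapsto\Gamma-\mathcal E(\alpha(R))$. After $J'$ steps, \eqref{kick} gives
\[
U^+-U-\eps^2\Gamma'\in\cO^{J'}.
\]
Subtract $t/T$ times this error from the solution of Proposition \ref{P1}. By part (1) of that proposition, the force changes by at most $\nu^N/2$ if $J'$ is large. Since $\bar u^2=0$, the last claim follows from part (2).
\end{proof}

\subsection{A path of profiles}
Let $q$ be an odd integer with $q\asymp\nu^{-1/2+\kappa/2}$. In the original variables put
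\[
g_\tau(y)=(1-\tau)\sin qy+\tau\sin y,\qquad 0\le\tau\le1 .
\]
By monotonicity, there is a unique $\lambda_\tau>0$ for which $\Xi^1(\lambda_\tau g_\tau)$ has mean $1$. It depends continuously on $\tau$.

We claim that $\lambda_\tau$ is bounded uniformly in $\tau$ and $q$. Otherwise $\lambda\to\infty$ along a sequence on which $\tau$ converges and $q$ is constant or tends to infinity. In the first case, the distribution of $g_\tau$ converges to that of a nonzero trigonometric polynomial. In the second, it converges to that of $(1-\tau)\sin y'+\tau\sin y$ on the two-torus. Neither limit has an atom at zero. So the mean of $\Xi^1(\lambda g_\tau)$ tends to $0$, a contradiction.

Since $g_\tau(y+\pi)=-g_\tau(y)$, the function $\Xi^3(\lambda_\tau g_\tau)$ has zero mean. Hence there is a periodic field $U_\tau(y)$ of zero mean with
\[
e_1+U_\tau'=\Xi(\lambda_\tau g_\tau).
\]
The field $U_0$ has period $2\pi/q$. Thus $\|U_0\|_{L^\infty}\lesssim1/q$, which is at most $\nu^{1/2-\kappa}$ for small $\nu$. The field $U_1$ is nonzero and independent of $\nu$.

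\subsection{Transition and the periodic state}
Take $u_{\rm in}=U_0$, $\ell=1/q$ and $\eps^2=h=q\sqrt\nu\asymp\nu^{\kappa/2}$. After the scaling \eqref{scale}, all the $U_\tau$ satisfy the hypotheses of Lemma \ref{L3}, uniformly in $\tau$.

For fixed $\nu$, the path $\tau\mapsto U_\tau$ is continuous in $C^\infty$. Subdivide $[0,1]$ so finely that each scaled increment equals $\eps^2\Gamma'$ with $\|\Gamma-e_1\|_{C^\Lambda}\le\eps$. Then $\Gamma-e_1\in\cO^1$. Finitely many applications of Lemma \ref{L3} take the flow from $U_0$ to $U_1$.

Next take $\ell=1$, so that $h=\sqrt\nu$, and keep the same $\eps$. Lemma \ref{L3} with $\Gamma=e_1$ gives a solution that starts and ends at $U_1$. As $T$ is an integer, translation in time by $T$ preserves \eqref{box}. So this solution can be repeated periodically. It stays within $o(1)$ of $U_1$ in $L^\infty$, and
\[
-\overline{u^1u^2}=\frac{\eps^2}{8\Lambda}(1+o(1))\ge\nu^\kappa .
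\]
This proves Theorem \ref{T3}.\qed

\section{Energy estimates below the threshold}\label{S7}

In this section we prove Theorem \ref{T1}. We use the original variables, and the notation is independent of Sections \ref{S2}--\ref{S6}. Let $\beta=1$ and $\delta=\nu^{1/3}$. Write $\|\cdot\|$ for the $L^2$ norm and $\|g\|_*^2=\|g\|^2+\delta^2\|\nabla g\|^2$. The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\|g\|_{L^2_xL^a_{y,z}}\lesssim\delta^{\frac2a-1}\|g\|_*\quad(2\le a<\infty),\qquad
\|g\|_{L^a}\lesssim\delta^{\frac3a-\frac32}\|g\|_*\quad(2\le a\le6).
\end{equation}

\subsection{Good unknowns}
The vorticity $B=\operatorname{curl}u$ satisfies
\begin{equation}\label{vort}
\p_tB+y\p_xB+u\cdot\nabla B-\nu\Delta B=B^2e_1+B\cdot\nabla u+\operatorname{curl}f .
\end{equation}
The subscript $0$ denotes the average in $x$, and $\perp$ denotes the last two components. Write
\[
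u_0=(\theta,v),\qquad w=u-u_0,\qquad \omega=\operatorname{curl}w,\qquad B_0=\Omega e_1+B',\qquad B'=(0,\p_z\theta,-\p_y\theta).
\]
With $\mathcal D=\p_t+v\cdot\nabla-\nu\Delta$, the zero frequencies solve
\begin{align}
\mathcal D\theta&=-\nabla\cdot(w\,w^1)_0+f^1_0,\label{th}\\
\mathcal D\Omega&=\p_z\theta+\nabla\cdot(\omega\,w^1-w\,\omega^1)_0+(\operatorname{curl}f)^1_0 .\label{Om}
\end{align}
Split $\theta=\theta_1+\theta_2$ and $\Omega=\Omega_1+\Omega_2$, where $\theta_1,\Omega_1$ carry the initial data and solve
\[
\mathcal D\theta_1=0,\qquad \mathcal D\Omega_1=\p_z\theta_1 .
\]
All four functions have zero mean. Let $v_i$ be the velocity with vorticity $\Omega_i$, so that $v=v_1+v_2$.

For the non-zero frequencies use $Z=(\delta\omega^1/10,\omega^2,\omega^3)$. Their wave vectors are $\xi=(k,\eta,l)$ with $|k|\ge1$ and $\dot\eta=-k$. We have
\[
\Delta w^1=\p_z\omega^2-\p_y\omega^3,\qquad \p_xw^2=\omega^3+\p_yw^1,\qquad \p_xw^3=\p_zw^1-\omega^2 .
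\]
It follows that
\begin{equation}\label{ell}
|\hat w|+|k||\hat w|+|\xi||\hat w^1|+\delta|\xi||\hat w|\lesssim|\hat Z| .
\end{equation}

\subsection{Bootstrap argument}
Fix $p\ge4/\kappa$ and a small $c=c(p)>0$. Define
\begin{gather*}
\lambda(t)=\delta^{-2/p}\|\Omega_1\|_{L^p}+\delta^{-1}\|\Omega_2\|+\delta^{-2}\|\nabla\theta\|+\delta^{-5/2}\|Z\|,\\
\mathfrak e(t)=e^{-c\nu t}\|u_{\rm in}\|_{H^2}+\nu^{-3}\|f\|_{L^\infty H^1}\le2\delta^4\nu^\kappa .
\end{gather*}

\begin{pro}\label{P2}
Suppose that $\lambda\le\delta\nu^{\kappa/2}$ and $\|Z\|\le\delta^4$ on $[0,t_*]$, and that $\nu$ is small. Then on this interval
\[
\|Z\|+\nu\|\Omega_1\|_{L^p}+\delta^{3/2}\|\Omega_2\|+\delta\|\nabla\theta\|\lesssim\mathfrak e .
\]
\end{pro}

The hypotheses hold strictly at $t=0$. The conclusion gives $\lambda\lesssim\delta^{1-2/p}\nu^\kappa$ and $\|Z\|\lesssim\delta^4\nu^\kappa$, which improves them. It also gives $\|u\|_{H^1}\lesssim\nu^{-1}\mathfrak e$. A strong solution continues as long as its $H^1$ norm is bounded. So Theorem \ref{T1} follows by continuity, and it remains to prove Proposition \ref{P2}.

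We will use $I[g](t)=\int_0^te^{-4c\nu(t-t')}g(t')\,dt'$, which satisfies $I[\mathfrak e^2]\lesssim\nu^{-1}\mathfrak e^2$.

\subsection{Energy estimates on the non-zero frequencies}
By \eqref{vort},
\[
(\mathcal D+y\p_x)\omega=\omega^2e_1+F+(\operatorname{curl}f)_{\ne},
\]
where $g_\ne=g-g_0$ and
\[
F=(\omega\cdot\nabla u_0-\theta\p_x\omega)+(B_0\cdot\nabla w-w\cdot\nabla B_0)+(\omega\cdot\nabla w-w\cdot\nabla\omega)_{\ne}.
\]
Multiply the first component by $\delta/10$ and test with $\cM Z$, where
\[
\cM=2+\tfrac2\pi\arctan(\delta\eta\operatorname{sgn}k)\in[1,3].
\]
This multiplier satisfies
\[
-\tfrac12\dot\cM+\nu\cM|\xi|^2\ge\frac{\delta}{\pi(1+\delta^2\eta^2)}+\delta^3|\xi|^2\ge\frac\delta\pi(1+\delta^2|\xi|^2).
\]
The term $\omega^2e_1$ contributes at most $\frac3{20}\delta\|Z\|^2$. We now show that the transport by $v$ and the three groups in $F$ each contribute at most $C\lambda\|Z\|_*^2$.

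\emph{Transport.} By skew-symmetry, the contribution is $\frac12\int[\cM,v\cdot\nabla]Z\cdot Z$. The factor $\operatorname{sgn}k$ commutes with $v$ and preserves $\|\cdot\|_*$. The multiplier $\arctan(\delta\eta)$ is a convolution in $y$, with kernel bounded by $C|y'|^{-1}e^{-|y'|/\delta}$. Also
\[
\|v_1(\cdot-y')-v_1\|_{L^p}\lesssim|y'|\,\|\Omega_1\|_{L^p},\qquad \|v_2(\cdot-y')-v_2\|_{L^4}\lesssim|y'|^{1/2}\|\Omega_2\| .
\]
By H\"older's inequality and \eqref{GN}, the contribution is at most
\[
C\big(\delta^{1-2/p}\|\Omega_1\|_{L^p}+\|\Omega_2\|\big)\|\nabla Z\|\,\|Z\|_*\lesssim\lambda\|Z\|_*^2 .
\]

\emph{First group.} From \eqref{GN},
\begin{equation}\label{prod}
\int|\nabla u_0|\,|g_1|\,|g_2|\lesssim\lambda\|g_1\|_*\|g_2\|_* .
\end{equation}
This controls $\omega\cdot\nabla u_0$, which involves only $\omega_\perp=Z_\perp$. The term $\theta\p_xZ$ contributes at most $C\delta^{-3/2}\|\theta\|_{L^4}\|Z\|_*^2\lesssim\lambda\|Z\|_*^2$.

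\emph{Second group.} Since $w$ is divergence-free,
\[
B_0\cdot\nabla w-w\cdot\nabla B_0=\big(-\nabla_\perp\cdot(\Omega w_\perp),\ \Omega\,\p_xw_\perp\big)+\sum_j\p_j\big(B'^jw-w^jB'\big).
\]
The term $\Omega\p_xw_\perp$ is controlled by \eqref{ell} and \eqref{prod}. For the others, Agmon's inequality and \eqref{ell} give $\|w\|_{L^2_xL^\infty_{y,z}}\lesssim\delta^{-1}\|Z\|_*$. Together with \eqref{GN}, this yields
\[
\|\Omega w\|\lesssim\lambda\|Z\|_*,\qquad \big\||B'||w|\big\|\lesssim\delta\lambda\|Z\|_* .
\]
Integrate by parts and use $\|\nabla\cM Z\|\lesssim\delta^{-1}\|Z\|_*$. The first component carries the weight $\delta$, so both terms obey the claimed bound.

\emph{Third group.} After weighting, $\omega\cdot\nabla w$ is bounded pointwise by
\[
C|\nabla w|\big(|Z|+|\p_xw|+|\nabla w^1|\big),
\]
and $w\cdot\nabla\omega$ becomes $w\cdot\nabla Z$. Use H\"older's inequality with exponents $(2,4,4)$ and $(6,2,3)$, respectively. By \eqref{GN} and \eqref{ell}, both contribute at most $C\delta^{-3/2}\|\nabla w\|\|Z\|_*^2\lesssim\lambda\|Z\|_*^2$.

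Since $\lambda\le\delta\nu^{\kappa/2}$, we conclude that
\[
\frac d{dt}\|\cM^{1/2}Z\|^2+\frac\delta4\|Z\|_*^2\lesssim\delta^{-1}\|f\|_{H^1}^2 .
\]
Gr\"onwall's inequality gives
\begin{equation}\label{Zb}
\|Z\|^2+\delta\,I[\|Z\|_*^2]\lesssim\mathfrak e^2 .
\end{equation}

\subsection{Energy estimates on the zero frequency}
For $g$ of zero mean we use the Poincar\'e inequality $\int|g|^p\lesssim\int|g|^{p-2}|\nabla g|^2$. It follows from the usual compactness argument applied to $|g|^{p/2-1}g$. The drift $v$ drops out of $L^p$ estimates. So for $c$ small, $\|\theta_1\|_{L^p}\lesssim\mathfrak e$ and
\[
\frac d{dt}\|\Omega_1\|_{L^p}^2+4c\nu\|\Omega_1\|_{L^p}^2\lesssim\nu^{-1}\|\theta_1\|_{L^p}^2 .
\]
Hence $\|\Omega_1\|_{L^p}\lesssim\nu^{-1}\mathfrak e$.

By \eqref{GN}, \eqref{ell} and $\|Z\|\le\delta^4$, we have $\|w^1\|_{L^6}\lesssim\delta^4$ and $\|w\|_{L^6}\lesssim\delta^3$. Placing the other factor in $L^3$ gives
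\[
\|w\,w^1\|\lesssim\delta^{7/2}\|Z\|_*,\qquad \|w\cdot\nabla w^1\|\lesssim\delta^{5/2}\|Z\|_*,\qquad \big\||w||\omega|\big\|\lesssim\delta^{3/2}\|Z\|_* .
\]
The $L^2$ estimates for \eqref{th} and \eqref{Om}, together with \eqref{Zb}, now give
\begin{align*}
\|\theta_2\|^2+\nu I[\|\nabla\theta_2\|^2]&\lesssim\nu^{-1}I\big[\delta^7\|Z\|_*^2+\|f\|^2\big]\lesssim\delta^3\mathfrak e^2,\\
\|\Omega_2\|^2&\lesssim\nu^{-1}I\big[\|\theta_2\|^2+\delta^3\|Z\|_*^2+\|f\|^2\big]\lesssim\delta^{-3}\mathfrak e^2 .
\end{align*}
Adding the $L^2$ estimate for $\theta_1$, we obtain $I[\|\nabla\theta\|^2]\lesssim\nu^{-1}\mathfrak e^2$.

Finally, test \eqref{th} with $-\Delta\theta$. By \eqref{prod},
\[
\frac d{dt}\|\nabla\theta\|^2+\nu\|\nabla^2\theta\|^2\lesssim\lambda\|\nabla\theta\|_*^2+\nu^{-1}\big(\delta^5\|Z\|_*^2+\|f\|^2\big).
\]
Since $\lambda\delta^2\le\nu^{1+\kappa/2}$, the second derivatives on the right are absorbed. Therefore
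\[
\|\nabla\theta\|^2\lesssim\mathfrak e^2+\delta\,I[\|\nabla\theta\|^2]\lesssim\delta^{-2}\mathfrak e^2 .
\]
This proves Proposition \ref{P2}, and with it Theorem \ref{T1}.\qed

\begin{thebibliography}{99}
\bibitem{BHS} S. A. Balbus, J. F. Hawley, J. M. Stone, Nonlinear stability, hydrodynamical turbulence, and transport in disks, Astrophys. J. 467 (1996) 76--86.
\bibitem{BGM} J. Bedrossian, P. Germain, N. Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, Ann. of Math. 185 (2017) 541--608.
\bibitem{BGIY} D. Bian, E. Grenier, G. Iooss, Z. Yang, On the turbulence threshold for plane Couette flow and pipe Poiseuille flow, arXiv:2612.46018.
\bibitem{CL} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, Invent. Math. 229 (2022) 987--1054.
\bibitem{CDW} M. Coti Zelati, A. Del Zotto, K. Widmayer, On the stability of viscous three-dimensional rotating Couette flow, arXiv:2501.17735.
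\bibitem{CC} A. D. D. Craik, W. O. Criminale, Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations, Proc. R. Soc. Lond. A 406 (1986) 13--26.
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, Invent. Math. 193 (2013) 377--407.
\bibitem{EJ} E. M. Edlund, H. Ji, Nonlinear stability of laboratory quasi-Keplerian flows, Phys. Rev. E 89 (2014) 021004(R).
\bibitem{FHW} Y. Fan, D. Han, Q. Wang, Inertial instability of Couette flow with Coriolis force, arXiv:2510.01602.
\bibitem{GN} E. Grenier, T. T. Nguyen, $L^\infty$ instability of Prandtl layers, Ann. PDE 5 (2019), Paper No. 18.
\bibitem{HSX1} W. Huang, Y. Sun, X. Xu, On the Sobolev stability threshold for 3D Navier--Stokes equations with rotation near the Couette flow, arXiv:2409.05104.
\bibitem{HSX2} W. Huang, Y. Sun, X. Xu, Stability of the Couette flow for 3D Navier--Stokes equations with rotation, arXiv:2412.11005.
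\bibitem{LL} G. Lesur, P.-Y. Longaretti, On the relevance of subcritical hydrodynamic turbulence to accretion disk transport, Astron. Astrophys. 444 (2005) 25--44.
\bibitem{LSWWZ} M. Li, C. Sun, C. Wang, D. Wei, Z. Zhang, Transition threshold for the Navier--Stokes--Coriolis system at high Reynolds numbers, arXiv:2511.21294.
\bibitem{LH} A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, Phys. Fluids A 3 (1991) 2644--2651.
\bibitem{OA} OpenAI, Finite time blowup for Navier--Stokes, preprint (2026).
\bibitem{ROC} F. Rincon, G. I. Ogilvie, C. Cossu, On self-sustaining processes in Rayleigh-stable rotating plane Couette flows and subcritical transition to turbulence in accretion disks, Astron. Astrophys. 463 (2007) 817--832.
\bibitem{TTRD} L. N. Trefethen, A. E. Trefethen, S. C. Reddy, T. A. Driscoll, Hydrodynamic stability without eigenvalues, Science 261 (1993) 578--584.
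\bibitem{WZ} D. Wei, Z. Zhang, Transition threshold for the 3D Couette flow in Sobolev space, Comm. Pure Appl. Math. 74 (2021) 2398--2479.
\end{thebibliography}
\end{document}
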